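# Closed-form maximum likelihood estimators

Claude

*Autonomous unpublished manuscript*

A discrete statistical model has maximum likelihood (ML) degree one if its likelihood equations are solved by a rational function of the data. Conjunctive Bayesian networks are an example. We prove that such a formula is always short: for any model of dimension $d$ on $n+1$ states, it is built from $O(nd^4)$ linear forms and has degree $O(n^3d^4)$. The model may be singular and may have hidden variables. It follows that one can decide in randomized polynomial time whether a parametrized model has ML degree one and, if it does, write down the estimator. We also show that the models of ML degree one on a fixed number of states form finitely many families, each indexed by a convex polytope. This solves a finiteness problem of Bik and Marigliano in all dimensions. Finally, the degrees of the Gröbner bases of these models are bounded in terms of $n$ alone.

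## 1. Introduction

The conjunctive Bayesian network (CBN) studied by Beerenwinkel *et al.* [3] describes mutations that accumulate subject to a partial order. Its maximum likelihood (ML) estimator is a rational function of the data, so it has *ML degree* one in the sense of Catanese *et al.* [6]. Both estimation and model selection for CBNs rest on this formula. Here, we study all discrete models that have such a formula.

Suppose that a model is modified by tying parameters, by allowing for observation errors or by adding a hidden variable. We would like to know whether a closed-form estimator survives and, if so, how long it can be. We would also like to know how many models with closed-form estimators there are. A further question was raised in [3], Section 5. CBNs and decomposable graphical models have both ML degree one and quadratic Gröbner bases, and one may ask whether a simple estimator always forces simple algebraic invariants.

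Huh [19], building on Kapranov [20], showed that a rational ML estimator is a product of powers of linear forms, recorded in an integer *Horn matrix*. Duarte *et al.* [13] developed the statistical form of this theorem. These results do not bound the number of linear forms or their exponents. Criteria for ML degree one are known in special classes, including undirected graphical models (Geiger *et al.* [17]), toric surfaces (Graf von Bothmer *et al.* [18]) and quasi-independence models (Coons and Sullivant [7]).

Bik and Marigliano [4] posed the problem of dividing all models of ML degree one on $n+1$ states into finitely many families. They treated the curves $p_i=w_it^{\alpha_i}(1-t)^{\beta_i}$ and conjectured that these have degree at most $2n-1$. Améndola *et al.* [2] derived the conjecture from a theorem of D'Angelo *et al.* [10] and left the higher-dimensional case open.

In this paper, we bound the Horn matrix of every model of ML degree one by a polynomial in the number of states. The main step is to show that a discriminant with many linear forms in its parametrization cannot divide a polynomial with few terms. Its proof uses quantitative Sylvester–Gallai theorems. Section 2 contains definitions and examples, and Section 3 proves the bound. In Section 4, we turn it into a polynomial-time test for the existence of a closed form. Section 5 derives the finite classification and the bound on algebraic invariants. We do not expect our exponents to be optimal, and we prove nothing about models of higher ML degree.

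## 2. Models of ML degree one

A *model* on the states $0,\ldots,n$ is an irreducible variety $X\subset(\mathbb C^*)^{n+1}$ of dimension $d\ge1$ which is the Zariski closure of a set of positive probability vectors. Its *ML degree* is the number of critical points of $\ell_u(p)=\sum_iu_i\log p_i$ on the smooth locus of $X$, for generic data $u\in\mathbb C^{n+1}$. The *critical pairs* $(p,u)$ form a vector bundle over the smooth locus, and hence an irreducible variety $\mathcal L$ of dimension $n+1$.

For $b\in\mathbb Z^{n+1}$, write $b(u)=\sum_ib_iu_i$. Huh's theorem ([19], Theorem 1) states that $X$ has ML degree one if and only if it is the closure of the image of a map

$$\widehat p_i(u)=\lambda_i\prod_{b\in B}b(u)^{b_i}\qquad(i=0,\ldots,n),\tag{1}$$

where $\lambda\in(\mathbb C^*)^{n+1}$ and $B$ is a finite list of integer vectors with sum zero. In this case, $\widehat p(u)$ is the critical point of $\ell_u$, and we call $\widehat p$ the *estimator*.

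To *reduce* a list of vectors is to add up those that are proportional and then delete any zero vectors. In (1), this changes only $\lambda$. The reduced list is determined by the zeros and poles of $\widehat p$, and its elements are the rows of the *Horn matrix* of $X$. The *degree* of the estimator is the degree

$$D=\sum_{b\in B}\max(0,-b_0,\ldots,-b_n)$$

of the least common denominator of $\widehat p_0,\ldots,\widehat p_n$. Each $\widehat p_i$ is a ratio of two forms of degree $D$, so all entries of the Horn matrix lie between $-D$ and $D$.

***Example 1.*** The states of a CBN are the order ideals $g$ of a poset of events. Let $a_e$ be the indicator vector of the states with $e\in g$, and let $c_e$ be that of the states in which $e$ is a minimal element of the complement of $g$. By [3], Proposition 2, we have $\widehat\theta_e=a_e(u)/(a_e(u)+c_e(u))$. The Horn matrix is the reduction of the list of all vectors $a_e$, $c_e$ and $-(a_e+c_e)$.

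***Example 2.*** Not all estimators are products of relative frequencies. The following one comes from the discriminant of a cubic (cf. Duarte *et al.* [13]). Put $x=u_0+3u_2+2u_3$, $y=u_0+3u_1+2u_3$, $a=(2x+y)/3$ and $c=(x+2y)/3$. Then

$$\widehat p=\left(\frac{2xy}{3ac},\ \frac{4y^3}{27ac^2},\ \frac{4x^3}{27a^2c},\ \frac{x^2y^2}{27a^2c^2}\right)$$

has the form (1), and its coordinates sum to one. The model is a curve with a cusp. It is not among the curves of [4], where critical points are counted in parameter space.

## 3. The size of the estimator

The following theorem is our main result.

**Theorem 3.** *There is an absolute constant $C$ with the following property. If a model of dimension $d$ on $n+1$ states has ML degree one, then the number $R$ of rows of its Horn matrix and the degree $D$ of its estimator satisfy*

$$R\le Cnd^4\qquad\text{and}\qquad D\le\binom{n+1}{2}R.$$

The proof passes to subspaces and quotients, so we work without coordinates. Let $V$ be a rational vector space of dimension $r$ with a lattice $V_{\mathbb Z}$, and let $T_V=V_{\mathbb Z}\otimes\mathbb C^*$ be its torus. We write $z^b$ for $b\otimes z$. Subspaces and quotients carry the induced lattices. Elements of $V$ are linear forms on $V^*_{\mathbb C}$. For a Laurent polynomial $F$ on $T_V$ and $b\in V$, the *initial form* $\mathrm{in}_bF$ is the sum of the terms of $F$ whose exponents minimize $b$.

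A *configuration* in $V$ is a reduced list $B$ of lattice vectors. We set

$$\sigma(B)=\sum_{b\in B}b,\qquad \varphi_B(u)=\prod_{b\in B}b(u)^b\in T_V,$$

and let $X_B$ be the closure of the image of $\varphi_B$. The differential of $\log\varphi_B$ at $u$ is the symmetric linear map

$$Q_B(u)\colon\ v\mapsto\sum_{b\in B}\frac{b(v)}{b(u)}\,b.$$

Its generic rank is $\dim X_B$, and it satisfies $Q_B(u)u=\sigma(B)$. We call $B$

- *full* if $X_B=T_V$;
- *discriminantal* if $r\ge2$, $\sigma(B)=0$ and $\dim X_B=r-1$;
- *$N$-sparse* if some non-zero Laurent polynomial on $T_V$ with at most $N$ terms vanishes on $X_B$.

The identity $Q_B(u)u=\sigma(B)$ shows that a non-empty full configuration has $\sigma(B)\ne0$ and that a discriminantal configuration spans $V$.

We first need a decomposition into blocks. It is a Gale dual version of the description of defective toric varieties by Furukawa and Ito [16], for which we give a direct proof.

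**Proposition 4.** *Every configuration has a partition $B=B_0\cup B_1\cup\cdots\cup B_q$, with spans $W_j$ of dimensions $r_j$, such that $B_0$ is full in $W_0$ (and possibly empty), $B_j$ is discriminantal in $W_j$ for $j\ge1$, and*

$$\dim X_B=r_0+\sum_{j\ge1}(r_j-1).\tag{2}$$

*Moreover, $X_B$ is the closure of the product $X_{B_0}\cdots X_{B_q}$. If $\sigma(B)=0$, then $B_0$ is empty.*

**Proof.** For generic $u$, the kernel $K(u)$ of $Q_B(u)$ is the tangent space to the fiber of $\varphi_B$. By symmetry, it is also the annihilator of the logarithmic tangent space of $X_B$ at $\varphi_B(u)$. It is therefore constant along the fiber, which is locally an affine space. Hence

$$\varphi_B(u+sv)=\varphi_B(u)\qquad\text{for all }v\in K(u),\tag{3}$$

identically in $s$.

Let $B_0$ consist of the $b$ that vanish on $K(u)$ for generic $u$. Group the other vectors according to the restriction of $b/b(u)$ to $K(u)$, again for generic $u$. Fix a generic $u$ and a generic $v\in K(u)$. The ratio $b(v)/b(u)$ has a common value $c_j$ on $B_j$, and the numbers $c_0=0,c_1,\ldots,c_q$ are distinct. Taking the order of (3) at $s=-1/c_j$ gives $\sigma(B_j)=0$ for $j\ge1$.

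Extend $v$ to a local holomorphic section of $K$, and let $J$ be its differential at $u$. For $w\in W_j\otimes\mathbb C$, we have $w(v(u))=c_j(u)w(u)$ near our point. Differentiation gives

$$w\circ J=c_jw+w(u)\,dc_j.$$

Put $E_0=W_0\otimes\mathbb C$ and $E_j=\{w\in W_j\otimes\mathbb C:w(u)=0\}$ for $j\ge1$. These spaces lie in distinct eigenspaces of the transpose of $J$, so they are independent. They all annihilate $K(u)$, which has codimension $\dim X_B$. Therefore

$$r_0+\sum_{j\ge1}(r_j-1)\le\dim X_B\le\dim\overline{X_{B_0}\cdots X_{B_q}}\le\sum_{j\ge0}\dim X_{B_j}\le r_0+\sum_{j\ge1}(r_j-1).$$

Equality holds throughout, which proves all assertions but the last. That one follows from $\sigma(B_0)=\sigma(B)$. □

The blocks are controlled by the next theorem, which makes no positivity assumption.

**Theorem 6.** *An $N$-sparse discriminantal configuration in a space of dimension $r$ has $O((N+r)r^4)$ elements, with an absolute implied constant.*

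**Proof of Theorem 3.** Let $B\subset\mathbb Q^{n+1}$ be the set of rows, so that $X=\lambda X_B$. Proposition 4 gives discriminantal blocks $B_1,\ldots,B_q$ with $\sum_j(r_j-1)=d$. We claim that each $B_j$ is $(n+2)$-sparse in its span $W_j$.

The set $\lambda X_{B_1}\cdots X_{B_q}$ contains a dense open subset of $X$, and hence a positive point $p$. Write $p=yt$, where $t$ is the factor in $X_{B_j}$. Since $yX_{B_j}\subseteq X$, the Laurent polynomial

$$F(\tau)=\sum_{i=0}^ny_i\tau_i-1\qquad(\tau\in T_{W_j})$$

vanishes on $X_{B_j}$. Some coordinate $\tau_i$ is a non-trivial character of $T_{W_j}$. This character has a positive coefficient in $F(t\tau)=\sum_ip_i\tau_i-1$, so $F\ne0$. The claim follows. Since $d\le n$, Theorem 6 now gives $R=O(nd^4)$.

For the degree, we use a theorem of Brownawell and Masser [5]. Suppose that $y_1,\ldots,y_k\in\mathbb C(s)$ sum to zero, that no non-empty proper subsum vanishes, and that all zeros and poles of the $y_i$ lie in $S\subset\mathbb P^1$. Then the map $(y_1:\cdots:y_k)$ has degree at most $\binom{k-1}{2}|S|$.

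Apply this to the restrictions of $\widehat p_0,\ldots,\widehat p_n,-1$ to a generic line in the projective space of data. No proper subsum vanishes, because $X$ contains a positive point. The set $S$ has $R$ elements and the map has degree $D$. □

It remains to prove Theorem 6. We need two operations that lower the dimension and preserve sparsity. For $b\in B$, let $B/b$ be the reduction of the image of $B$ in $V/\mathbb Qb$. This operation is standard for discriminants (cf. Curran and Cattani [8]).

**Lemma 7.** *Let $F\neq0$ vanish on $X_B$, and let $b\in B$. Up to a monomial factor, $\mathrm{in}_bF$ is a Laurent polynomial on $T_{V/\mathbb Qb}$ that vanishes on a translate of $X_{B/b}$. In particular, $\mathrm{in}_bF$ is not a monomial, and $B/b$ is $N$-sparse whenever $B$ is.*

**Proof.** Write $\varphi_B(u)=b(u)^b\psi(u)$. The map $\psi$ is regular at a generic point of the hyperplane $b(u)=0$. The lowest power of $b(u)$ in the identity $F(\varphi_B(u))=0$ shows that $\mathrm{in}_bF(\psi(u))=0$ on this hyperplane. There, $\psi$ projects to a constant multiple of $\varphi_{B/b}$. □

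For a hyperplane $H\subset V$, let $B_H$ be the reduction of the list consisting of $B\cap H$ and $-\sigma(B\cap H)$. The substitution in the next proof is modelled on the mutations of Laurent polynomials in Akhtar *et al.* [1].

**Lemma 8.** *Let $B$ be discriminantal and $N$-sparse, with $r\ge3$. If $B\cap H$ is full in $H$, then $B_H$ is discriminantal and $N$-sparse in $H$.*

**Proof.** Put $\sigma=\sigma(B\cap H)\ne0$. We have $\sigma(B_H)=0$, and $Q_{B_H}$ differs from the generically invertible map $Q_{B\cap H}$ by a map of rank one. So $B_H$ is discriminantal.

Split the lattice as $H_{\mathbb Z}\oplus\mathbb Z$ and write $b=(b',\beta)$. The vectors of $B$ outside $H$ sum to $(-\sigma,0)$. At $u=(w,1/\epsilon)$, each of them takes the value $(\beta/\epsilon)(1+\epsilon b'(w)/\beta)$. For generic $w$, the point $\varphi_B(u)=(\tau,x)\in T_H\times\mathbb C^*$ therefore satisfies

$$\tau=\tau_0\,\epsilon^\sigma\varphi_{B\cap H}(w)\,(1+O(\epsilon)),\qquad x=x_0\,(1-\epsilon\sigma(w)+O(\epsilon^2)),$$

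where $\tau_0$ and $x_0$ do not depend on $w$. Put $g=1-x/x_0$. Then $g=\epsilon\sigma(w)(1+O(\epsilon))$, and so

$$\tau=\tau_1\,g^\sigma\varphi_{B_H}(w)\,(1+O(\epsilon))$$

for another constant $\tau_1$.

Let $F=\sum_a\tau^aF_a(x)$ be a non-zero Laurent polynomial with at most $N$ terms that vanishes on $X_B$. At most $N$ of the $F_a$ are non-zero. Expand these as $F_a=c_ag^{o_a}(1+O(g))$ with $c_a\ne0$, and let $I$ be the set of $a$ that minimize $o_a+\sigma(a)$. The lowest-order part of $F(\tau,x)=0$ is

$$\sum_{a\in I}c_a\,\tau_1^a\,\varphi_{B_H}(w)^a=0.$$

Hence $B_H$ is $N$-sparse. □

Now let $B$ be discriminantal and $N$-sparse. Let $\Delta$ be the irreducible equation of $X_B$, and let $P$ be its Newton polytope. Some non-zero multiple $F=\Delta G$ has at most $N$ terms. Since $P$ is a Minkowski summand of the Newton polytope of $F$, it has at most $N$ vertices.

The next lemma tells us when Lemma 8 applies. Part (a) can also be read off from the tropical discriminant of Dickenstein *et al.* [12].

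**Lemma 9.** *Let $B$ and $P$ be as above.*

(a) *If $H\subset V$ is the hyperplane orthogonal to an edge of $P$, then $B\cap H$ is full in $H$.*

(b) *If a proper subspace $W\subset V$ is orthogonal to no edge of $P$, then $B\cap W$ is $N$-sparse in $W$.*

**Proof.** (a) In the normal cone of the edge, choose $\omega\in H\otimes\mathbb R$ whose coordinates in a basis of $H$ are linearly independent over $\mathbb Q$. We work over the field of complex Hahn series with real exponents. By the fundamental theorem of tropical geometry (Maclagan and Sturmfels [22], Theorem 3.2.3), the points of $X_B$ with valuation $\omega$ are Zariski dense. One of them thus has the form $\varphi_B(u)$.

Since $\sigma(B)=0$, we may scale $u$ so that $\min_b\operatorname{val}b(u)=0$. The $b$ with $\operatorname{val}b(u)>0$ span a proper subspace $H'$ that contains no other element of $B$. We have

$$\omega=\sum_{b\in B}\operatorname{val}(b(u))\,b\in H'\otimes\mathbb R,$$

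which forces $H'=H$. Hence $\varphi_{B\cap H}(u)$ also has valuation $\omega$. Distinct monomials on $T_H$ have distinct valuations at this point, so no non-zero Laurent polynomial over $\mathbb C$ vanishes there. Therefore $X_{B\cap H}=T_H$.

(b) Put $\sigma=\sigma(B\cap W)$ and fix a generic $u'$ in the annihilator of $W$. For generic $w$,

$$\varphi_B(u'+\epsilon w)=\epsilon^\sigma\,y\,\varphi_{B\cap W}(w)\,(1+O(\epsilon)),\qquad\text{where } y=\prod_{b\notin W}b(u')^b.$$

It follows that the Laurent polynomial $\Delta'(\tau)=\mathrm{in}_\sigma\Delta(y\tau)$ on $T_W$ vanishes on $X_{B\cap W}$. A generic element of $W$ is constant on no edge of $P$, so it has a unique minimizer among the exponents of $\mathrm{in}_\sigma\Delta$. The corresponding term cannot cancel on $T_W$. Thus $\Delta'\ne0$.

Choose an analytic arc $y(s)$ in $T_V$, with $y(0)=y$, along which $\mathrm{in}_\sigma G$ is not identically zero. Expand $\mathrm{in}_\sigma F(y(s)\tau)$ in powers of $s$. Its first non-zero coefficient is a Laurent polynomial in $\tau$ with at most $N$ terms. This coefficient is divisible by $\Delta'$, because $\mathrm{in}_\sigma F=\mathrm{in}_\sigma\Delta\cdot\mathrm{in}_\sigma G$. □

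We call two elements of $B$ *partners* if the plane they span contains no third element of $B$. We use the following two Sylvester–Gallai theorems, for a configuration of $R$ vectors spanning a space of dimension $r$.

**(SG1)** If, for every element, at least $\delta(R-1)$ of the other elements are not its partners, where $0<\delta\le1$, then $r\le\lceil4/\delta\rceil-1$. This is the case $\ell=1$ of Dvir *et al.* [15], Theorem 1.6.

**(SG2)** There is an absolute constant $c>0$ such that, if $r=4$ and no hyperplane contains more than $R/2$ elements, then there are at least $cR^2$ pairs of partners. This is de Zeeuw [11], Theorem 1.3, applied in an affine chart of real projective $3$-space.

The idea of repeatedly contracting an element with many partners is taken from work of Dadush *et al.* [9] on matroids. In our setting, a contraction can destroy the discriminantal property. We deal with this by bounding the number of elements in all subspaces at once.

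**Proof of Theorem 6.** Put $\kappa=\max(10,5/(2c))$ and define

$$h(0)=0,\quad h(1)=h(2)=1,\quad h(3)=5,\qquad h(\rho)=\kappa\binom\rho4\quad(\rho\ge4).$$

The ratio $h(\rho)/(\rho-1)$ is non-decreasing for $\rho\ge2$, and $h(\rho)/(\rho-2)$ is non-decreasing for $\rho\ge3$. With $M=N+r$, we prove that

$$|B\cap W|\le M\,h(\dim W)\qquad\text{for every subspace }W\subseteq V.\tag{4}$$

We fix $N$ and use induction on $r$ and, for given $r$, on $\rho=\dim W$. The cases $\rho\le1$ are trivial.

Case 1: $2\le\rho<r$. Suppose first that $W$ lies in the hyperplane $H$ orthogonal to an edge of $P$. By Lemmas 9(a) and 8, the induction hypothesis applies to $B_H$. This configuration differs from $B\cap H$ only on one line. Hence

$$|B\cap W|\le|B_H\cap W|+1\le(M-1)h(\rho)+1\le Mh(\rho).$$

Otherwise, $B\cap W$ is $N$-sparse in $W$ by Lemma 9(b), so it is not full. By (2), its blocks satisfy $r_0+\sum_{j\ge1}(r_j-1)\le\rho-1$. If some $r_j$ equals $\rho$, then $B\cap W$ is a single discriminantal block, and (4) follows by induction on $r$. If not, then induction on $\rho$ applies to the span of each block and gives

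$$|B\cap W|\le M\sum_{j\ge0}h(r_j)\le M\,\frac{h(\rho)}{\rho-1}\Bigl(r_0+\sum_{j\ge1}(r_j-1)\Bigr)\le Mh(\rho).$$

For a non-empty block $B_0$, we have used $h(r_0)\le h(r_0+1)$.

Case 2: $\rho=r\ge4$. We claim that

$$\text{each }b\in B\text{ has at most }Mh(r-1)-1\text{ partners.}\tag{5}$$

The partners of $b$ map to distinct elements of $B/b$. If $B/b$ is discriminantal, then Lemma 7 and induction give $|B/b|\le(M-1)h(r-1)$, which proves (5).

Otherwise, $\dim X_{B/b}\le r-3$. The blocks of $B/b$ then have dimensions $r_j\ge2$ with $\sum_j(r_j-1)\le r-3$. The preimages of their spans are proper subspaces of $V$, of dimensions $r_j+1$. Each contains $b$, and together they contain all its partners. By Case 1, the number of partners is at most

$$\sum_j\bigl(Mh(r_j+1)-1\bigr)\le Mh(r-1)-1,$$

because $h(r_j+1)\le(r_j-1)h(r-1)/(r-3)$. This proves (5).

Let $R=|B|$. If $r\ge5$, then (SG1) with $\delta=4/r$ shows that some element has more than $(1-4/r)(R-1)$ partners. By (5),

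$$R<1+\frac r{r-4}\bigl(Mh(r-1)-1\bigr)<Mh(r).$$

If $r=4$ and some hyperplane contains more than $R/2$ elements, then $R\le10M$ by Case 1. If there is no such hyperplane, then (SG2) gives an element with at least $2cR$ partners, and (5) yields $R\le5M/(2c)$. In either event, $R\le Mh(4)$.

Case 3: $\rho=r\le3$. This is the content of the following lemma, which completes the proof of Theorem 6. □

**Lemma 10.** *An $N$-sparse discriminantal configuration has at most $N$ elements if $r=2$, and at most $5N$ elements if $r=3$.*

**Proof.** Let $r=2$. By Lemma 7, each $b\in B$ is normal to an edge of $P$, and $P$ has at most $N$ edges.

Let $r=3$. By Euler's formula, $P$ has at most $2N$ two-dimensional faces and at most $3N$ edges. If $B/b$ is non-empty, then it contains two non-proportional vectors, since its sum is zero. Two applications of Lemma 7 show that both are edge normals of the Newton polytope of $\mathrm{in}_b\Delta$. So $b$ is normal to a two-dimensional face of $P$. There are at most $2N$ such $b$.

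Suppose that $B/b$ is empty. Let $H_1,\ldots,H_k$ be the planes spanned by $b$ and another element of $B$, where $k\ge2$. Each $\sigma(B\cap H_i)$ is a multiple of $b$, and these vectors add up to $(k-1)b$. For some plane $H=H_i$, the vector $\sigma(B\cap H)$ is thus a non-zero multiple of $b$. By (2), a configuration that spans a plane and has non-zero sum is full in that plane. Lemma 9(b) then shows that $H$ is orthogonal to an edge of $P$. The edge determines $H$, and $H$ determines $b$. There are at most $3N$ such $b$. □

**Remark 11.** Positivity is needed in Theorem 3. The curves $(t,1-t,t^k,-t^k)$ have coordinate sum one and ML degree one, but unbounded degree. For statistical models, $D=2n-1$ is attained ([2], [10]), so $D$ must be allowed to grow at least linearly.

## 4. Application to recognizing closed forms

Consider a model given by polynomials $g_0,\ldots,g_n\in\mathbb Z[\theta_1,\ldots,\theta_m]$ that are simultaneously positive at some real point. The variety $X$ is the closure of the image of the map $f$ with coordinates $f_i=g_i/\sum_jg_j$, which we assume is not constant. The parameters need not be identifiable. Each $g_i$ is given as a list of terms, with coefficients in binary and exponents in unary. Note that all states are listed in the input.

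Let $A(\theta)$ be the $m\times(n+1)$ matrix with entries $\partial\log f_i/\partial\theta_j$. Its generic rank is $d$. Let $Z$ be the set of pairs $(\theta,u)$ such that $A(\theta)$ is defined and has rank $d$, and $A(\theta)u=0$. This is an irreducible variety, and $(\theta,u)\mapsto(f(\theta),u)$ is a dominant rational map from $Z$ to $\mathcal L$.

Given a non-zero $d\times d$ minor of $A$, we *sample* from $Z$ by drawing random integers for $\theta$ and for the coordinates of $u$ outside the minor, and then solving for the remaining coordinates. The algorithm follows one sampled critical point as the data move along a line. Theorem 3 tells us how many Taylor coefficients are needed.

***Algorithm 12 (Recognition of ML degree one).***

INPUT: The polynomials $g_0,\ldots,g_n$.

OUTPUT: The estimator (1) if $X$ has ML degree one, and NO otherwise.

STEP 1: Evaluate $A$ at a random point to find $d$ and a non-zero $d\times d$ minor, with row set $I$. Put $R_0=\lceil Cnd^4\rceil$ and $D_0=\binom{n+1}2R_0$.

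STEP 2: Sample $(\theta^*,u^*)$ from $Z$ and draw a random $z\in\mathbb Z^{n+1}$. Keeping the parameters outside $I$ fixed, solve

$$A_I(\theta(s))\,(u^*+sz)=0,\qquad\theta(0)=\theta^*,\tag{6}$$

in power series modulo $s^{2R_0+2}$.

STEP 3: By Padé approximation and partial fractions, write

$$\frac d{ds}\log f(\theta(s))\equiv\sum_{b\in B}\frac b{s-s_b}\pmod{s^{2R_0+1}},\tag{7}$$

with at most $R_0$ distinct rational numbers $s_b$ and integer vectors $b$ with entries in $[-D_0,D_0]$.

STEP 4: Put $\lambda=f(\theta^*)/\varphi_B(u^*)$ and sample a new pair $(\theta,u)$ from $Z$. If $f(\theta)=\lambda\varphi_B(u)$, output $(B,\lambda)$. If this test or any earlier step fails, output NO.

**Theorem 13.** *With random integers drawn from a sufficiently large range of polynomial size, Algorithm 12 uses polynomially many bit operations and is correct with probability at least $3/4$.*

**Proof.** We first show that the Jacobian $J$ of (6) with respect to $\theta_I$ is invertible at a generic point of $Z$. Take a real $\theta$ at which $f$ is positive and $A_I$ has rank $d$, and put $u=f(\theta)$. Differentiating $\sum_if_i=1$ once shows that $(\theta,u)\in Z$. Differentiating twice gives $J=-A_I\operatorname{diag}(f)A_I^T$, which is negative definite. By the implicit function theorem, (6) generically has a unique local solution, this solution stays in $Z$, and $Z$ dominates the space of data.

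Suppose that $X$ has ML degree one, with estimator $\lambda\varphi_B$. Then $f(\theta)=\lambda\varphi_B(u)$ holds identically on $Z$. For generic choices, the numbers $s_b=-b(u^*)/b(z)$ are defined, non-zero and distinct. The logarithmic derivative of $\lambda\varphi_B(u^*+sz)$ is then the right-hand side of (7). By Theorem 3, its coordinates have numerators and denominators of degree at most $R_0$, so they are determined by $2R_0+1$ Taylor coefficients. Hence Step 3 finds $B$, and Step 4 finds $\lambda$ and accepts.

Conversely, if $f(\theta)=\lambda\varphi_B(u)$ holds identically on $Z$ for some pair $(B,\lambda)$, then $\mathcal L$ is birational to the space of data, and $X$ has ML degree one. So if the ML degree is not one, every candidate fails the test at a generic point of $Z$.

Each genericity condition above is the non-vanishing of a non-zero polynomial in the random integers. The number and the degrees of these polynomials are polynomially bounded, because $R_0$ and $D_0$ are. The Schwartz–Zippel lemma gives the error bound.

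It remains to bound the size of the numbers. Put $x=\theta_I-\theta_I^*$. After clearing denominators, (6) takes the form

$$J_0x=s\,e+G(x,s),$$

where $J_0$ is an invertible integer matrix, $e$ is an integer vector, and $G$ has integer coefficients and only terms of order at least two. The degree of $G$, and the logarithm of the sum of the absolute values of all coefficients, are polynomially bounded. We evaluate $G$ through the $g_i$, without expanding it.

The iteration $x\leftarrow J_0^{-1}(s\,e+G(x,s))$ yields one new coefficient per round. By induction, the coefficient of $s^k$ has denominator dividing $(\det J_0)^{2k-1}$. By the contraction principle, $x(s)$ is holomorphic and bounded by one on a disc $|s|\le2^{-L}$, with $L$ polynomially bounded. Cauchy's estimate bounds the coefficient of $s^k$ by $2^{kL}$. Thus all coefficients computed have polynomial bit size. Padé approximation is linear algebra over $\mathbb Q$, and the denominators can be factored in polynomial time (Lenstra *et al.* [21]). □

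The output also gives the critical value of the log-likelihood. For real data with $\widehat p(u)$ positive,

$$\ell_u(\widehat p)=\sum_iu_i\log|\lambda_i|+\sum_{b\in B}b(u)\log|b(u)|.$$

This is the score by which CBNs are compared in [3], Theorem 5. For every model of ML degree one, it has $O(nd^4)$ terms.

## 5. Algebraic study of the models

We now solve the finiteness problem. Following Bik and Marigliano [4], we call a model of ML degree one *fundamental* if its weights $\lambda$ are determined by its Horn matrix and the equation $\sum_i\widehat p_i=1$.

**Theorem 14.** *For each $n$, there is a computable list of at most $2^{O(n^6\log(n+1))}$ pairs $(B,\Lambda)$, where $B\subset\mathbb Z^{n+1}$ is a configuration and $\Lambda\subset\mathbb R^{n+1}$ is a rational convex polytope, with the following property. The models of ML degree one on $n+1$ states are exactly the varieties $\lambda X_B$, where $(B,\Lambda)$ is on the list and $\lambda\in\Lambda$ has no zero coordinate. In particular, there are only finitely many fundamental models on $n+1$ states.*

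**Proof.** List all non-empty configurations $B$ with sum zero that satisfy the bounds of Theorem 3 for $d=n$. For each of them, list the sign vectors $\eta$ taken by $\varphi_B$ on the chambers of the real arrangement $\{b(u)=0\}_{b\in B}$, and put

$$\Lambda=\Bigl\{\lambda\in\mathbb R^{n+1}:\ \eta_i\lambda_i\ge0\text{ for all }i,\ \ \sum_i\lambda_i\,\varphi_B(u)_i=1\text{ identically in }u\Bigr\}.$$

These are finitely many rational linear conditions on $\lambda$. Evaluation at a point with sign vector $\eta$ shows that $\Lambda$ is bounded. Each matrix has $O(n^6)$ entries of polynomial size, which gives the length of the list.

Let $\lambda\in\Lambda$ have no zero coordinate. Then $\lambda\varphi_B$ maps a chamber onto a Zariski dense set of positive probability vectors in $\lambda X_B$. So $\lambda X_B$ is a model, and it has ML degree one by Huh's theorem.

Conversely, let $X$ be a model with estimator $\lambda\varphi_B$. Then $B$ is on the list by Theorem 3. Since $X$ is defined over $\mathbb R$, the critical pairs with $p$ positive and $u$ real are Zariski dense in $\mathcal L$. Hence $\lambda\varphi_B(u)$ is positive at a point $u$ of some chamber, and $\lambda$ lies in the corresponding polytope. Finally, each $B$ gives at most one fundamental model. □

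We close with the question about algebraic invariants from [3]. ML degree one does not imply a quadratic Gröbner basis: the model $(t^3,3t(1-t),(1-t)^3)$ from [2] is an irreducible plane cubic. It does imply a bound that is independent of the model.

**Corollary 15.** *A model of ML degree one and dimension $d$ on $n+1$ states has degree at most $(Cn^3d^4)^d$. Every reduced Gröbner basis of its prime ideal has degree bounded by a function of $n$ alone.*

**Proof.** Write $\widehat p_i=F_i/F$ with forms of degree $D\le Cn^3d^4$. The restriction of $\widehat p$ to a generic $d$-plane in $\mathbb P^n$ dominates $X$, so $\deg X\le D^d$ by Bézout's theorem.

The prime ideal of $X$ is obtained by eliminating $u$ and $z$ from the ideal generated by $zF(u)-1$ and the polynomials $p_i-zF_i(u)$. These generators have degree $D+1$ in $2n+3$ variables. Every monomial order on the $p_i$ extends to an elimination order. For any monomial order, the degrees in a reduced Gröbner basis are bounded in terms of the number of variables and the degrees of the generators (Dubé [14]). □

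The degree of the variety, unlike that of the estimator, can be exponential in $n$. For instance, the model in which two binary variables are independent given a third variable with $k$ values has $4k$ states, ML degree one and degree $2^k$.
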